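# Khovanov's symmetry conjecture for arbitrary simple modules and arbitrary cells

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Throughout, $\mathfrak g$ is a semisimple Lie algebra, $U=U(\mathfrak g)$ has centre $Z$, and $V,V'$ denote finite-dimensional $\mathfrak g$-modules.

### Previously known results

Khovanov conjectured that the endomorphism algebra of a projective-injective module in an integral block of the parabolic category $\mathcal O^{\mathfrak p}$ is symmetric. Mazorchuk and Stroppel [MS1] proved this for regular blocks. Hu and Lam [HL] proved it for singular blocks, and their appendix contains a second proof by Coulembier and Mazorchuk.

Beyond the parabolic case, the best results I know are the following.

* Every one-sided Kazhdan–Lusztig cell has an analogous algebra, the algebra underlying its cell 2-representation. It is symmetric in type $A$ [MS2]. For finite Coxeter groups, Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang proved that its truncation to the diagonal $H$-cell is *weakly* symmetric. They left symmetry open [MMMTZ, Introduction].
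* For a general simple module $L$, even the socle of $V\otimes L$ was not understood. It is known to be essential and of finite length in type $A$ [CCM], and for holonomic $L$ and some further cases [MMM]. The general case is left open in [MMM, §1.2].

### New results

For a simple $\mathfrak g$-module $L$, let $\mathcal X(L)$ be the abelian category of all subquotients of the modules $V\otimes L$. We do not assume that $L$ is a weight module or holonomic. Its central character may be singular and non-integral.

**Theorem A.** *Let $L$ be a simple $\mathfrak g$-module. Assume one of the following:*

1. *$\mathfrak g$ is simple;*
2. *$\mathfrak g$ has no ideal of type $E_7$ or $E_8$;*
3. *$L$ is a highest weight module.*

*Then the endomorphism algebra of every projective-injective object of $\mathcal X(L)$ is a finite-dimensional symmetric algebra.*

The special case where $L$ is a simple parabolic Verma module gives the theorem of Hu and Lam, for arbitrary weights (Corollary 4.1). Theorem A rests on the next two theorems.

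Normalize the Hecke algebra by $(T_s-v^2)(T_s+1)=0$. A two-sided cell of a finite Coxeter group is *exceptional* if one of its irreducible characters takes a value outside $\mathbb C[v^2]$ on some $T_w$. This requires a factor of type $E_7,E_8,H_3$ or $H_4$ [GP, Ch. 9].

**Theorem B.**

1. *Let $\Gamma$ be a left cell in any Coxeter group of finite rank, and let $a$ be the value of Lusztig's $\mathbf a$-function on $\Gamma$. All endomorphism algebras in the cell 2-representation $\mathbf C_\Gamma$ are symmetric, with a homogeneous symmetrizing form of degree $-2a$.*
2. *Let $W$ be finite and let $\mathbf M$ be a simple transitive 2-representation of Soergel bimodules. If its apex is not exceptional, or if $W$ has type $E_7$, $E_8$ or $E_7\times A_1$, then all endomorphism algebras in $\mathbf M$ are symmetric.*

Part 1 answers the question of [MMMTZ].

**Theorem C.** *Let $\mathfrak g$ be any semisimple Lie algebra and $L$ any simple module.*

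1. *The projective-injective objects of $\mathcal X(L)$ form the category $\mathcal P(L)$ defined in §3.1. The module $L$ is a submodule of one of them and a quotient of one of them.*
2. *If a simple module $S$ is a quotient of some $V\otimes L$, then $L$ is a quotient of some $V'\otimes S$, and $\mathcal X(S)=\mathcal X(L)$.*
3. *Every $V\otimes L$ has an essential socle of finite length.*

Parts 2 and 3 prove statements predicted in [MMM, §§1.2–1.3].

I make no claim in the cases excluded from Theorems A and B(2). There the signs in Proposition 2.2 allow cancellation in our argument.

**Sources of ideas.** The trace in §2 adapts the modified traces of Geer, Kujawa and Patureau-Mirand [GKP] and the module traces of Schaumann [Sch]. Our use of Lefschetz operators follows Elias and Williamson [EW3]; see [ERT] for related trace computations. Section 3 uses Joseph's algebra of ad-finite maps and the preorder on simple modules from [MMM]. The reduction to regular central characters is the Coulembier–Mazorchuk argument from [HL].

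## 2. Traces on cell categories

### 2.1. Results used

Let $W$ be a Coxeter group of finite rank. Let $\mathcal S$ be the complexification of the category of Soergel bimodules of [EW3]. It has unit $\mathbb 1=R$ and indecomposable objects $B_x$. Hom spaces contain morphisms of all degrees.

Facts (S1)–(S3) follow from Soergel's conjecture and Hom formula [EW1], together with Lusztig's properties P1–P15 [Lu, Chs. 14–15]. For infinite $W$, those properties use the boundedness of $\mathbf a$, proved in [CH].

**(S1)** $\operatorname{Hom}(B_x,B_y)$ lives in degrees $\ge0$, with degree zero part $\delta_{xy}\mathbb C$.

**(S2)** $\operatorname{Hom}(\mathbb 1,B_z)$ and $\operatorname{Hom}(B_z,\mathbb 1)$ live in degrees $\ge\mathbf a(z)$. In degree $\mathbf a(z)$ they have dimension one if $z$ is a Duflo involution, and zero otherwise.

**(S3)** Suppose $B_z(k)$ is a summand of $B_xB_y$. Then $|k|\le \mathbf a(z)$ and $\mathbf a(z)\ge\mathbf a(x),\mathbf a(y)$. If $\mathbf a(z)=\mathbf a(y)$, then $z$ is in the left cell of $y$. If $\mathbf a(z)=\mathbf a(x)$, then $z$ is in the right cell of $x$. The left cell of $x$ contains a unique Duflo involution $d$, and each of $B_d(\pm\mathbf a(d))$ occurs exactly once in $B_{x^{-1}}B_x$.

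**(S4)** The category $\mathcal S$ is pivotal [EW2], with $B_x^*\cong B_{x^{-1}}$. We use the duality maps
$$\mathrm{coev}_X:\mathbb 1\to X^*X,\qquad \mathrm{ev}_X:X^*X\to\mathbb 1.$$
Let $\dagger$ denote adjoints for the intersection forms of [EW3, §2.3]. We may take $\mathrm{ev}_{B_x}=\mathrm{coev}_{B_x}^\dagger$, with both maps defined over $\mathbb R$.

To check the last assertion, note that for $B_s$ we have $\mathrm{coev}(1)=\frac12(\alpha_s\otimes1\otimes1+1\otimes1\otimes\alpha_s)$. Its pairing with $f\otimes g\otimes h$ is $f\partial_s(g)h=\mathrm{ev}(f\otimes g\otimes h)$. Since $\dagger$ respects tensor products, the assertion holds for Bott–Samelson bimodules. Pivotality then gives $(f^*)^\dagger=(f^\dagger)^*$.

Now realize $B_x$ as the image of a real self-adjoint idempotent $e$ in the bimodule of a reduced expression, and $B_x^*$ as the image of the self-adjoint idempotent $e^*$. The restricted forms are the intersection forms, and the restricted duality maps remain adjoint.

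**(S5)** Let $\rho\in R$ be a real linear form that is positive on the simple coroots. Let $j:B_z\to B_xB_y$ be a real split inclusion of degree $-k\le 0$. Suppose that no $B_z(m)$ with $|m|>k$ occurs in $B_xB_y$. Then $j^\dagger(B_x\,\rho^k B_y)j$ is a nonzero real scalar of sign
$$(-1)^{(\ell(x)+\ell(y)-\ell(z)-k)/2}.$$
This is the relative Hodge–Riemann theorem [EW3, Theorem 3.3], applied to the primitive class $j$.

### 2.2. Module traces

Let $\mathbf M$ be a linear category with an action of $\mathcal S$. For $F\in\mathcal S$ and $g:FY\to FX$, put
$$\operatorname{tr}_F(g)=(\mathrm{ev}_F\otimes X)(F^*\otimes g)(\mathrm{coev}_F\otimes Y):Y\to X.$$
A *module trace* is a family of linear forms $t_X:\operatorname{End}(X)\to\mathbb C$ satisfying
$$t_X(gf)=t_Y(fg),\qquad t_{FX}(h)=t_X(\operatorname{tr}_Fh).$$
Its *radical* consists of the morphisms $f$ with $t(gf)=0$ for all $g$. The radical is an $\mathcal S$-stable ideal, because
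$$t_{FX}(g\circ(F\otimes f))=t_X(\operatorname{tr}_F(g)\circ f).$$
Hence:

> (∗) If $\mathbf M$ has no nonzero proper stable ideal, then a nonzero module trace is a symmetrizing form on every $\operatorname{End}(X)$.

Fix a left cell $\Gamma$, with Duflo involution $d$ and $a=\mathbf a(d)$. We work modulo the morphisms that factor through sums of $B_z$ with $\mathbf a(z)>a$. In this quotient, let $\mathcal N$ be the additive category generated by the $B_x$ with $x\in\Gamma$. By (S3), $\mathcal S$ acts on $\mathcal N$ from the left.

Choose a nonzero real map $\eta:\mathbb 1\to B_d$ of degree $a$, and put $\varepsilon=\eta^\dagger$. Both maps survive in the quotient, by (S1) and (S2).

Let $z\in\Gamma$, $\alpha:\mathbb 1\to B_z$ and $\beta:B_z\to\mathbb 1$. Define $\langle\beta,\alpha\rangle=0$ if $z\ne d$. If $z=d$, and the degree $a$ components of $\alpha,\beta$ are $c\eta,c'\varepsilon$, define $\langle\beta,\alpha\rangle=cc'$. For every $g:B_z\to B_w$ with $z,w\in\Gamma$ we have
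$$\langle\beta g,\alpha\rangle=\langle\beta,g\alpha\rangle. \tag{1}$$
Indeed, both sides vanish if $g$ has positive degree, and in degree zero $g$ is a scalar.

Extend the pairing to all objects of $\mathcal N$ by summing over a direct sum decomposition. By (1), the result is independent of the decomposition and still satisfies (1).

**Proposition 2.1.** *The formula $t_X(f)=\langle \mathrm{ev}_X,(X^*\otimes f)\,\mathrm{coev}_X\rangle$ defines a module trace on $\mathcal N$.*

*Proof.* For $X,Y\in\mathcal N$ we have $X^*Y\in\mathcal N$, so the pairings below are defined. Let $f:X\to Y$ and $g:Y\to X$. Duality and (1) give
$$
\begin{aligned}
t_X(gf)&=\langle \mathrm{ev}_X,(f^*\otimes g)\,\mathrm{coev}_Y\rangle\\
&=\langle \mathrm{ev}_X(f^*\otimes X),(Y^*\otimes g)\,\mathrm{coev}_Y\rangle\\
&=\langle \mathrm{ev}_Y(Y^*\otimes f),(Y^*\otimes g)\,\mathrm{coev}_Y\rangle=t_Y(fg).
\end{aligned}
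$$
The second axiom follows from (1), the identity $\mathrm{ev}_{FX}=\mathrm{ev}_X(X^*\otimes\mathrm{ev}_F\otimes X)$, and the corresponding identity for $\mathrm{coev}_{FX}$. ∎

**Proposition 2.2.** *For $x\in\Gamma$ there is a map $j:B_d\to B_x^*B_x$ of degree $-a$ such that, for all $f\in\operatorname{End}(B_x)$,*
$$t_{B_x}(f)\,\mathrm{id}_{B_d}=\text{the degree zero part of } j^\dagger(B_x^*\otimes f)j. \tag{2}$$
*With $\rho$ acting by left multiplication,*
$$(-1)^{\ell(x)-(\ell(d)+a)/2}\;t_{B_x}(\rho^a)>0. \tag{3}$$

*Proof.* Decompose $B_x^*B_x$ into indecomposables. In $\mathcal N$, the projections onto the summands have degree at most $a$, by (S3). The map $\mathrm{coev}_{B_x}$ has degree zero, and it is nonzero because $B_x\neq0$.

By (S2), its only nonzero component lies in the unique copy of $B_d$ whose projection has degree $a$. Thus $\mathrm{coev}_{B_x}=j\eta$, where $j$ is a real split inclusion of degree $-a$. By (S4), $\mathrm{ev}_{B_x}=\varepsilon j^\dagger$. Now (1) gives (2), and (S5) gives (3). ∎

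### 2.3. Proof of Theorem B

**Part 1.** By (2) and (3), $t$ is nonzero and homogeneous of degree $-2a$.

Let $K$ be a stable ideal not contained in the radical of $t$. Then $K$ contains an endomorphism of some $B_x$ with trace $1$. By (2), it contains an endomorphism of $B_d$ of the form $\mathrm{id}+(\text{terms of positive degree})$.

If $K$ is homogeneous, it therefore contains $\mathrm{id}_{B_d}$. The same holds if $K$ contains the radical, because the radical contains all endomorphisms of $B_d$ of degree greater than $2a$. Since $\Gamma$ is a left cell, in both cases $K$ is the whole category.

So the radical is the largest proper homogeneous stable ideal, and the quotient by it has no nonzero proper stable ideal. This quotient is the cell 2-representation $\mathbf C_\Gamma$, and $t$ is nondegenerate on it.

By (2), right multiplication by polynomials of positive degree vanishes on $\mathbf C_\Gamma$. In particular, the $W$-invariants of positive degree act by zero. So for finite $W$ this is also the cell 2-representation over the coinvariant algebra, as used in [MMMTZ].

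**Part 2.** Choose $\Gamma$ in the apex $\mathbf c$ and put $H=\Gamma\cap\Gamma^{-1}$. We use the main theorem of [MMMTZ]: the 2-category of simple transitive 2-representations with apex $\mathbf c$ is biequivalent to the 2-category of indecomposable semisimple module categories over Lusztig's fusion category $\mathcal A_H$.

Suppose first that $\mathbf c$ is not exceptional. Then
$$\ell(x)\equiv a\pmod 2\qquad(x\in H). \tag{4}$$
We recall the reason. The Frobenius–Perron character of the Grothendieck ring of $\mathcal A_H$ comes from a simple module of Lusztig's asymptotic ring. On that module, the basis element indexed by $x\in H$ has trace $c_x>0$. The value at $T_x$ of the corresponding Hecke algebra character has lowest term $\pm c_xv^{\ell(x)-a}$ [Lu, §20.6]. This proves (4).

Any two nonzero semisimple module categories over a fusion category admit a nonzero module functor: compose an internal Hom functor with the action on a nonzero object. Hence there is a nonzero morphism of 2-representations $\Phi:\mathbf M\to\mathbf C_\Gamma$. The formula
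$$t'_X(f)=t_{\Phi X}(\Phi f)$$
defines a module trace on $\mathbf M$.

By transitivity of $\mathbf C_\Gamma$, there is $Y\in\mathbf M$ such that $B_d$ is a summand of $\Phi Y$. Put $X=B_dY$. By (S3),
$$0\neq \Phi X\cong B_d\,\Phi Y\cong\bigoplus_{x\in H}B_x^{\oplus m_x}.$$
The functor $\Phi$ commutes with the action of $\rho\in\operatorname{End}(\mathbb 1)$. Therefore (3) and (4) give
$$t'_X(\rho^a)=\sum_{x\in H}m_x\,t_{B_x}(\rho^a)\ne0.$$
Now apply (∗).

Finally, suppose that $\mathbf c$ is exceptional in type $E_7$ or $E_8$. By Ostrik [O, Theorem 1.1], $\mathcal A_H$ is the category of $\mathbb Z/2$-graded vector spaces with nontrivial associator. The same holds in type $E_7\times A_1$, since both cells of $A_1$ have trivial asymptotic category. This fusion category has only one indecomposable semisimple module category. Thus $\mathbf M\simeq\mathbf C_\Gamma$, and Part 1 applies. ∎

## 3. The category generated by a simple module

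This section is independent of §2. All modules are finitely generated and killed by an ideal of finite codimension in $Z$.

A *projective functor* is a direct summand of some $V\otimes-$. We use the following standard facts [BG; J, Chs. 6 and 8].

* Every projective functor $\theta$ is exact and has a biadjoint projective functor $\theta^*$. There are finitely many indecomposable ones between two given central characters.
* A *Harish-Chandra bimodule* here means an ad-finite bimodule with finite multiplicities, killed on both sides by ideals of finite codimension in $Z$. It has finite length and is finitely generated on each side.
* Let $\theta$ be indecomposable, with source the central character with kernel $\mathfrak m$. Then $\theta(U/\mathfrak m^kU)$ is an indecomposable projective among the Harish-Chandra bimodules killed on the right by $\mathfrak m^k$.
* The functor $V\otimes-$ preserves Gelfand–Kirillov dimension and multiplies the Bernstein degree by $\dim V$.

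Let $J$ be an ideal of $U$ containing an ideal of finite codimension in $Z$. A natural transformation $V\otimes-\to V'\otimes-$ acts on all $U/J$-modules through a single matrix over $U/J$, as one sees by evaluating it on $U/J$. Applying this to the idempotent defining $\theta$ gives
$$\theta N=0\iff\text{the entries of this idempotent kill }N\iff\theta(U/\operatorname{Ann}N)=0. \tag{5}$$

### 3.1. Small modules and apical functors

Fix a simple module $L$ and put $n=\operatorname{GKdim}(U/\operatorname{Ann}L)$. Call $N$ *small* if $N=0$ or $\operatorname{GKdim}(U/\operatorname{Ann}N)<n$. Small modules form a Serre subcategory. It is stable under $V\otimes-$, because $U/\operatorname{Ann}(V\otimes N)$ embeds in $\operatorname{End}(V)\otimes U/\operatorname{Ann}N$. By adjunction, $V\otimes L$ has no nonzero small submodule or quotient.

Call a projective functor *apical* if it kills all small modules. Apical functors are closed under sums, summands, and composition on either side with projective functors. They are also closed under adjoints: if $N$ is small, then $\operatorname{End}(\theta^*N)=\operatorname{Hom}(\theta\theta^*N,N)=0$.

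For a module $M$, let $\mathcal P(M)$ be the category of direct summands of the modules $\theta M$ with $\theta$ apical. It is stable under projective functors.

**Lemma 3.1.** *For each finite set of central characters there is an apical functor $\Theta$ such that a module $N$ with these generalized central characters is small if and only if $\Theta N=0$. For every $N$ with these characters, the unit $N\to\Theta^*\Theta N$ has small kernel and the counit $\Theta^*\Theta N\to N$ has small cokernel.*

*Proof.* Let $\Theta$ be the sum of the indecomposable apical functors between the given characters. Let $N$ be non-small. We may assume that it is killed by $\mathfrak m^k$ for a maximal ideal $\mathfrak m\subset Z$.

The bimodule $A=U/\operatorname{Ann}N$ has a composition factor $X$ that is not small as a left module. This factor is a quotient of some $V\otimes U/\mathfrak mU$. So there is an indecomposable $\theta$, from $\mathfrak m$ to $\mathfrak m$, such that $\theta(U/\mathfrak m^rU)$ is the projective cover of $X$ for every $r\geq1$.

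Let $N'$ be small and killed by $\mathfrak m^r$. The bimodule $\theta(U/\operatorname{Ann}N')$ is a small quotient of this projective cover. It cannot surject onto $X$, so it is zero. By (5), $\theta$ is apical, and hence so is $\theta^*$.

On the other hand, there is a nonzero bimodule map $\theta(U/\mathfrak m^kU)\to A$. Thus $\theta^*A\ne0$, and $\theta^*N\ne0$ by (5). This proves the first assertion.

The second follows because $\Theta$ sends the unit to a split injection and the counit to a split surjection. ∎

### 3.2. A prime ring

For simple modules, write $S\preceq S'$ if $S'$ is a quotient of some $V\otimes S$. Equivalently, $S$ embeds in $V^*\otimes S'$. This is a preorder. Write $S\sim S'$ if $S\preceq S'\preceq S$.

If $S\preceq S'$, then $S$ and $S'$ have the same GK dimension, and so do the quotients of $U$ by their annihilators. Additivity of the Bernstein degree therefore bounds the length of the semisimple quotients of $V\otimes S$. Since simple modules have only scalar endomorphisms, we obtain:

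**(F)** The spaces $\operatorname{Hom}(V\otimes S,S')$ are finite-dimensional. Only finitely many $S'\succeq S$ have a given central character.

Let $M=L$, or $M=L\oplus S$ with $S\sim L$. Let $E$ be the algebra of ad-finite linear endomorphisms of $M$. Then
$$\operatorname{Hom}_{\mathfrak g}(V\otimes M,V'\otimes M)=(\operatorname{Hom}_{\mathbb C}(V,V')\otimes E)^{\mathfrak g}.$$
So these morphisms are the invariant matrices over $E$.

By (F), $E$ is a Harish-Chandra bimodule. It is therefore a two-sided Noetherian ring of GK dimension $n$.

Moreover, $M$ is a faithful simple $E$-module. In the case $M=L\oplus S$, this holds because $E$ contains the two projections and has nonzero off-diagonal blocks in both directions. Thus $E$ is prime.

**Lemma 3.2.** *Let $P\in\mathcal P(M)$.*

1. *$P$ is the image of an idempotent endomorphism $e$ of some $V\otimes M$ whose entries lie in every nonzero ideal of $E$.*
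2. *Let $f$ be a nonzero morphism between summands of modules of the form $V\otimes M$. Then $\mathrm{id}_P$ factors through some $V'\otimes f$.*
3. *Every surjection and every injection between objects of $\mathcal P(M)$ splits.*

*Proof.* (1) Let $P$ be a summand of $\theta M\subset V\otimes M$, with $\theta$ apical. A nonzero ideal $K\subset E$ contains a regular element, by Goldie's theorem. Hence $\operatorname{GKdim}(E/K)<n$ [KL, Ch. 3]. If $J\subset U$ is the preimage of $K$, then $U/J$ is small. By (5), the idempotent defining $\theta M$ has entries in $K$. The idempotent defining $P$ is a multiple of it.

(2) The morphisms that factor through some $V'\otimes f$ form an ideal $\mathcal K$. This ideal is stable under tensoring with finite-dimensional modules, and hence under the adjunction isomorphisms. Regard
$$\mathcal K(V\otimes M,M)\subset\operatorname{Hom}_{\mathfrak g}(V,E),$$
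and let $K\subset E$ be the sum of the images of all these maps, for all $V$.

Complete reducibility gives $\mathcal K(V\otimes M,M)=\operatorname{Hom}_{\mathfrak g}(V,K)$. By adjunction, $\mathcal K$ consists exactly of the morphisms with entries in $K$. Multiplication in $E$ corresponds to compositions $V\otimes V'\otimes M\to V\otimes M\to M$, so $K$ is a two-sided ideal. It is nonzero, and so $e\in\mathcal K$ by (1).

(3) Let $f:P'\to P$ be surjective, with $P=e(V\otimes M)$ as in (1). Combining $f$ with $1-e$ gives a surjective morphism $F:V'\otimes M\to V\otimes M$. Let $Y$ be the cokernel of the same matrix acting as $V'\otimes E\to V\otimes E$. This is a $(U,E)$-bimodule, finitely generated on each side.

A row $r$ over $E$ with $rF=0$ must vanish, since $F$ maps onto $V\otimes M$. Hence $\operatorname{Hom}_E(Y,E)=0$. Finitely generated torsion-free modules over a prime Noetherian ring embed in free modules, so $Y$ is a torsion right $E$-module.

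By the Ore condition, a single regular element of $E$ kills a finite set of left $U$-generators of $Y$. It therefore kills $Y$. So the right annihilator of $Y$ is a nonzero ideal.

By (1), the columns of $e$ lie in the image of $F$. Thus $e=FF'$ for some matrix $F'$ over $E$. Replacing $F'$ by its $\mathfrak g$-invariant component and multiplying by $e$ on the left gives a splitting of $f$.

If $f:P\to P'$ is injective, combine it with $1-e$ to obtain an injective $F$. No nonzero column $c$ over $E$ satisfies $Fc=0$. The same argument with left and right exchanged gives $e=F'F$, so $f$ splits. ∎

Apply part 2 to $M=L\oplus S$ and the identity of a nonzero object of $\mathcal P(L)$, and then of $\mathcal P(S)$. Such objects exist by Lemma 3.1. We obtain
$$S\sim L\ \Longrightarrow\ \mathcal P(S)=\mathcal P(L). \tag{6}$$

### 3.3. Proof of Theorem C

Call $N\in\mathcal X(L)$ *good* if $\theta N\in\mathcal P(L)$ for every apical $\theta$. Small modules and the modules $V\otimes L$ are good. By (6), so is every simple $S\sim L$.

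Call a finite filtration *admissible* if each of its factors is either small or a simple module equivalent to $L$. Call $L$ *maximal* if $L\preceq S$ implies $S\preceq L$.

**Step 1. If $L$ is maximal, every object of $\mathcal X(L)$ has an admissible filtration.**

The property passes to subquotients, so it suffices to treat a good module $N$. Choose $\Theta$ for the characters of $N$ by Lemma 3.1. We induct on the number of indecomposable summands of $\Theta N$, which is finite by (F). If $\Theta N=0$, then $N$ is small.

Otherwise, let $N'$ be the image of $\Theta^*\Theta N\to N$. Since $N/N'$ is small, $N'$ is good and nonzero. Choose a simple quotient $S$ of $N'$, with kernel $N''$.

The module $S$ is a quotient of $\Theta^*\Theta N\in\mathcal P(L)$, so $L\preceq S$. By maximality $S\sim L$, so $S$ is good. For every apical $\theta$, the sequence
$$0\to\theta N''\to\theta N'\to\theta S\to0$$
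splits by Lemma 3.2(3). Therefore $N''$ is good. Since $\Theta S\ne0$, the induction hypothesis applies to $N''$.

**Step 2. Every simple module $L$ is maximal.**

By (F), only finitely many simple modules $\succeq L$ have the central character of $L$. Choose $L'$ maximal for the preorder within this finite set.

Suppose $L'\preceq S$. Then $L$ embeds in some $V\otimes S$. Hence $V\otimes S$ has a simple quotient $S'$ with the central character of $L$. By the choice of $L'$, we have $S\preceq S'\preceq L'$. So $L'$ is maximal among all simple modules.

Now $L$ is a non-small simple object of $\mathcal X(L')$. Step 1, applied to $L'$, gives $L\sim L'$. Hence $L$ is maximal. This proves **part 2**.

The first nonzero term of an admissible filtration of a nonzero submodule of $V\otimes L$ cannot be small, so it is simple. Thus the socle of $V\otimes L$ is essential. It has finite length because $V\otimes L$ is Noetherian. This proves **part 3**.

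**Step 3. Every object of $\mathcal X(L)$ is good.**

Let $N\subset N_1$ with $N_1$ good. We show that $N$ and $N_1/N$ are good, by induction on the length of an admissible filtration of $N$.

The bottom term $N_0$ of the filtration is good. For apical $\theta$, the injection $\theta N_0\to\theta N_1$ splits by Lemma 3.2(3). Hence $N_1/N_0$ is good, and $\theta N\cong\theta N_0\oplus\theta(N/N_0)$. Now apply the induction hypothesis to $N/N_0\subset N_1/N_0$.

**Step 4. Proof of part 1.**

Let $P\in\mathcal P(L)$, and let $N\to P$ be a surjection in $\mathcal X(L)$. The composite $\Theta^*\Theta N\to N\to P$ has small cokernel, so it is surjective. It splits by Step 3 and Lemma 3.2(3). Thus $P$ is projective.

Dually, for an injection $P\to N$, the composite $P\to N\to\Theta^*\Theta N$ is injective and splits. Thus $P$ is injective.

By Lemma 3.1, $L$ is both a submodule and a quotient of $\Theta^*\Theta L\in\mathcal P(L)$.

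Finally, a projective object of $\mathcal X(L)$ is a summand of a submodule of some $V\otimes L$. It therefore embeds in $V\otimes\Theta^*\Theta L$. If it is also injective, it is a summand of this module and lies in $\mathcal P(L)$. ∎

## 4. Proof of Theorem A

By Theorem C, we must treat $Q\in\mathcal P(L)$. Its endomorphism algebra is finite-dimensional by (F). We may assume that $Q$ is nonzero and has a single generalized central character.

**Step 1. Reduction to a regular character.**

Let $T$ be the indecomposable projective functor that translates this character out of its walls to a regular character. By [BG], $T^*T\cong\mathrm{Id}^{\oplus r}$ for some $r\ge1$. Put $B=\operatorname{End}(Q)$. Adjunction gives an isomorphism of $B$-bimodules
$$\operatorname{End}(TQ)\cong\operatorname{Hom}(Q,T^*TQ)\cong B^{\oplus r}.$$
If $\operatorname{End}(TQ)$ is symmetric, then $B^{\oplus r}\cong(B^*)^{\oplus r}$ as bimodules. By Krull–Schmidt, $B\cong B^*$, so $B$ is symmetric.

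It therefore suffices to treat the part $\mathcal P_\chi\neq0$ of $\mathcal P(L)$ with a regular generalized central character $\chi$. It has finitely many indecomposable objects.

By Theorem C(2), we may replace $L$ by a simple quotient of an object of $\mathcal P_\chi$. Then $L$ has central character $\chi$. Write $\chi=\chi_\lambda$ with $\lambda$ dominant. If $L\in\mathcal O$, choose $\lambda$ so that $L$ lies in the block $\mathcal O_\lambda$. Let $W_\lambda$ be the integral Weyl group.

**Step 2. Soergel bimodules act on $\mathcal P_\chi$.**

Let $\mathcal C$ be the monoidal category of projective functors from $\chi$ to $\chi$. Let $\mathcal C^0\subset\mathcal C$ consist of those coming from modules $V$ with weights in the root lattice.

By the classification in [BG], the indecomposables of $\mathcal C^0$ are the functors $\theta_w$ with $w\in W_\lambda$. Every indecomposable of $\mathcal C$ has the form $\omega\theta_w$, where $\omega$ belongs to a finite group $\Omega$ of translation autoequivalences. The group $\Omega$ normalizes $\mathcal C^0$, because $\mathcal C$ is graded by the weight lattice modulo the root lattice.

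We use Soergel's description [So1, So2]; see also [MMM, §2.5]. The restrictions to $\mathcal O_\lambda$ of the functors in $\mathcal C^0$ form the monoidal category of Soergel bimodules over the coinvariant algebra of $W_\lambda$. The centre $Z$ surjects onto this algebra. Reducing a morphism space modulo the augmentation ideal is evaluation on the Verma module $\Delta(\lambda)$.

Every map $\theta\Delta(\lambda)\to\theta'\Delta(\lambda)$ lifts to $\mathcal C^0$ [BG, §3]. By Nakayama's lemma, restriction to $\mathcal O_\lambda$ is therefore full.

Suppose that a transformation $\alpha$ vanishes on $\mathcal O_\lambda$. Then so does each $\alpha\theta_w$. Since $U/(\ker\chi)U$ acts faithfully on $\Delta(\lambda)$, the matrix description in §3 shows that $\alpha\theta_w$ vanishes on every module with central character $\chi$. Thus $\alpha$ vanishes on all $\theta_w\omega L$, and hence on $\mathcal P_\chi$.

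So the action of $\mathcal C^0$ makes $\mathcal P_\chi$ a finitary 2-representation of Soergel bimodules for $W_\lambda$.

**Step 3. Decomposition into simple transitive 2-representations.**

By Lemma 3.2(2), $\mathcal P_\chi$ has no nonzero proper $\mathcal C$-stable ideal. Choose a maximal proper $\mathcal C^0$-stable ideal, and let $K_1,\dots,K_m$ be its distinct $\Omega$-translates.

These ideals are pairwise comaximal. Their intersection is $\mathcal C$-stable, so it is zero. The Chinese remainder theorem gives
$$\mathcal P_\chi\simeq\bigoplus_{i=1}^m\mathbf M_i,\qquad \mathbf M_i=\mathcal P_\chi/K_i.$$
Each $\mathbf M_i$ is a simple transitive 2-representation, and $\Omega$ permutes them transitively.

**Step 4. Conclusion.**

Under hypothesis 1 or 2, either $W_\lambda$ has no factor of type $E_7$ or $E_8$, or it has type $E_7$, $E_8$ or $E_7\times A_1$. Theorem B(2) applies to every $\mathbf M_i$.

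Under hypothesis 3, write $L=L(w\cdot\lambda)$. Simple modules indexed by the same right cell are subquotients of translates of one another, so they generate the same category $\mathcal X(L)$. We may therefore assume that $w$ is a Duflo involution.

The modules $\theta_yL$, with $y$ in the right cell of $w$, then additively generate a cell 2-representation $\mathbf N$ [MS2; MM, §7.1]. Its nonzero objects are not small. By Lemma 3.1, some apical functor in $\mathcal C$ is nonzero on $\mathbf N$. After composing with an element of $\Omega$, we may take this functor in $\mathcal C^0$.

Hence $\mathbf N$ contains a nonzero object of $\mathcal P_\chi$. By transitivity, $\mathbf N$ is one of the $\mathbf M_i$. All the $\mathbf M_i$ are equivalent as categories, so Theorem B(1) finishes the proof. ∎

**Corollary 4.1.** *For every semisimple $\mathfrak g$ and every parabolic subalgebra $\mathfrak p$, each projective-injective module in $\mathcal O^{\mathfrak p}$, with arbitrary weights, has a symmetric endomorphism algebra.*

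*Proof.* Let $M(\mu)$ be a parabolic Verma module. Let $\varpi$ be the sum of the fundamental weights for the simple roots outside the Levi factor, and put $V=L(k\varpi)$. The tensor identity gives
$$M(\mu)\hookrightarrow V\otimes M(\mu-k\varpi),\qquad V^*\otimes M(\mu+k\varpi)\twoheadrightarrow M(\mu).$$
For large $k$, the module $M(\mu-k\varpi)$ is simple and $M(\mu+k\varpi)$ is projective [H, Ch. 9]. Hence every indecomposable projective $P$ embeds in some $V'\otimes L$, with $L$ a simple parabolic Verma module.

If $P$ is also injective, then it is projective-injective in $\mathcal X(L)\subset\mathcal O^{\mathfrak p}$, so $P\in\mathcal P(L)$.

A nonzero morphism from an object of $\mathcal P(L)$ to an object of $\mathcal P(L')$ gives $L\preceq L'$. By Theorem C, this forces $\mathcal P(L)=\mathcal P(L')$. So the endomorphism algebra of any projective-injective module is a product of algebras covered by Theorem A(3). ∎

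## References

[BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).

[CCM] C.-W. Chen, K. Coulembier, V. Mazorchuk, *Translated simple modules for Lie algebras and simple supermodules for Lie superalgebras*, arXiv:1807.03834.

[CH] X. Chen, H. Hu, *Boundedness of Lusztig's a-function for Coxeter groups of finite rank*, arXiv:2503.06432.

[ERT] B. Elias, L. Rogel, D. Tubbenhauer, *Idempotents, traces, and dimensions in Hecke categories*, arXiv:2507.10061.

[EW1] B. Elias, G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).

[EW2] B. Elias, G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016).

[EW3] B. Elias, G. Williamson, *Relative hard Lefschetz for Soergel bimodules*, arXiv:1607.03271.

[GKP] N. Geer, J. Kujawa, B. Patureau-Mirand, *M-traces in (non-unimodular) pivotal categories*, Algebr. Represent. Theory 25 (2022).

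[GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.

[H] J. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category O*, AMS, 2008.

[HL] J. Hu, N. Lam, *Symmetric structure for the endomorphism algebra of projective-injective module in parabolic category*, arXiv:1702.05834.

[J] J. C. Jantzen, *Einhüllende Algebren halbeinfacher Lie-Algebren*, Springer, 1983.

[KL] G. Krause, T. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, AMS, 2000.

[Lu] G. Lusztig, *Hecke Algebras with Unequal Parameters*, AMS, 2003.

[MM] V. Mazorchuk, V. Miemietz, *Cell 2-representations of finitary 2-categories*, Compos. Math. 147 (2011).

[MMM] M. Mackaay, V. Mazorchuk, V. Miemietz, *Applying projective functors to arbitrary holonomic simple modules*, arXiv:2311.04191.

[MMMTZ] M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer, X. Zhang, *Simple transitive 2-representations of Soergel bimodules for finite Coxeter types*, Proc. London Math. Soc. (2023), arXiv:1906.11468.

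[MS1] V. Mazorchuk, C. Stroppel, *Projective-injective modules, Serre functors and symmetric algebras*, J. Reine Angew. Math. 616 (2008).

[MS2] V. Mazorchuk, C. Stroppel, *Categorification of (induced) cell modules and the rough structure of generalised Verma modules*, Adv. Math. 219 (2008).

[O] V. Ostrik, *Tensor categories attached to exceptional cells in Weyl groups*, arXiv:1108.3060.

[Sch] G. Schaumann, *Traces on module categories over fusion categories*, J. Algebra 379 (2013).

[So1] W. Soergel, *Kategorie O, perverse Garben und Moduln über den Koinvarianten zur Weylgruppe*, J. Amer. Math. Soc. 3 (1990).

[So2] W. Soergel, *The combinatorics of Harish-Chandra bimodules*, J. Reine Angew. Math. 429 (1992).
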